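\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fT}{\mathfrak T}
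\newcommand{\odd}{\mathrm{odd}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Zakharov system on the half--plane]{The Sharp Range of Well--posedness for the Zakharov System on the Upper Half--plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev exponents for which the Zakharov system is locally well--posed on the upper half--plane with non-homogeneous Dirichlet data. Apart from the half-integer values at which the compatibility conditions change, well--posedness holds in $H^s\times H^m\times H^{m-1}$ when $m\ge-\frac12$ and $\max(\frac m2+\frac14,2m-\frac94)\le s\le m+2$. This closed quadrilateral contains the endpoint $L^2\times H^{-\frac12}\times H^{-\frac32}$, and the solutions do not depend on any extension of the data. Outside the quadrilateral the solution map is not $C^2$. The side $s=2m-\frac94$ has no counterpart on $\R^2$. It is caused by waves emitted from the boundary, and beyond it there is norm inflation.
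\end{abstract}

\maketitle

\section{Introduction}

We consider the two dimensional Zakharov system with Dirichlet data,
\begin{equation}\label{ZS}
\left\{\begin{array}{l}
iu_t+\Delta u=nu,\qquad n_{tt}-\Delta n=\Delta|u|^2,\qquad (x,y)\in U,\ t>0,\\
(u,n,n_t)|_{t=0}=(f,g,h)\in H^s(U)\times H^m(U)\times H^{m-1}(U),\\
(u,n)|_{y=0}=(k,\ell)\in\cH^s_S\times\cH^m_W,
\end{array}\right.
\end{equation}
on $U=\{(x,y)\in\R^2:y>0\}$. For every real $s$, $H^s(U)$ is the space of restrictions of elements of $H^s(\R^2)$. The boundary spaces are defined in \eqref{bdry}. The equations prescribe the time derivatives of $u$ and $n$ at $t=0$:
\begin{gather*}
u_0=f,\qquad u_1=i(\Delta f-gf),\qquad u_2=i(\Delta u_1-hf-gu_1),\\
n_0=g,\qquad n_1=h,\qquad n_2=\Delta(g+|f|^2),\qquad n_3=\Delta\big(h+2\re(\bar fu_1)\big).
\end{gather*}
We call the data \emph{compatible} if
\begin{equation}\label{compat}
\begin{aligned}
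u_j|_{y=0}&=\partial_t^jk|_{t=0}\quad\text{whenever }2j+\tfrac12<s,\\
n_j|_{y=0}&=\partial_t^j\ell|_{t=0}\quad\text{whenever }j+\tfrac12<m.
\end{aligned}
\end{equation}
When $m=-\frac12$ we also impose \eqref{endcompat} below, which is necessary already for the linear wave equation. The values $s=2j+\frac12$ and $m=j+\frac12$, $j=0,1,\dots$, are called \emph{exceptional}. At these values even the linear problems require integral conditions at the corner, see \cite{LM,Aud}, and we do not treat them.

On $\R^2$, the restricted norm method of Bourgain \cite{B} was applied to the Zakharov system in \cite{BC,GTV}. Bejenaru, Herr, Holmer and Tataru \cite{BHHT} proved well--posedness at $(s,m)=(0,-\frac12)$, and showed that the solution map is not $C^2$ if $m<-\frac12$ or $s<\frac m2+\frac14$. Candy, Herr and Nakanishi \cite{CHN} found the sharp range in dimensions $d\ge4$ by using temporal weights. With such weights Sanwal \cite{San} obtained, on $\R^2$, the unbounded region
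\begin{equation}\label{plane}
m>-\tfrac12,\qquad \max\big(m-1,\tfrac m2+\tfrac14\big)<s<m+2,
\end{equation}
which is sharp up to its boundary; see also \cite{CW}. For strong solutions on planar domains with homogeneous boundary conditions see \cite{OT}, and for the half line see \cite{ET1}.

The closest earlier work is that of Erdo\u{g}an and Tzirakis \cite{ET2}. They solved \eqref{ZS} for $s,m\ne\frac12$ in the range
\begin{equation}\label{ETrange}
-\tfrac12<m<\tfrac32,\qquad \max\big(\tfrac18,\tfrac m2+\tfrac14,m,2m-1\big)<s<m+1.
\end{equation}
Their solution is built from an extension of the data, and they left open whether it depends on the extension. They also noted that \eqref{ETrange} falls short of the range known on $\R^2$. We prove uniqueness and find the exact range, which turns out to differ from \eqref{plane}.

Let $Q_T=U\times(0,T)$. The spaces in the next definition are introduced in Section~\ref{sec:notion}.

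\begin{definition}\label{def:lwp}
A solution of \eqref{ZS} on $[0,T]$ is a pair $(u,n)\in C([0,T];L^2(U)\times H^{-\frac12}(U))$ which is continuous in $y\ge0$ with values in $\mathcal D'(\R\times(0,T))$, is the restriction to $Q_T$ of an element of $X_S^{0,b}\times X_W^{-\frac12,b}$ for some $b>\frac49$, and satisfies \eqref{ZS} in the sense of distributions. The problem is locally well--posed at $(s,m)$ if\\
i) for all compatible data there is a solution in $\cX^{s,m+1}(Q_T)\times\cY^m(Q_T)$ for some $T>0$; in particular $(u,n,n_t)$ is continuous in time with values in $H^s(U)\times H^m(U)\times H^{m-1}(U)$,\\
ii) any two solutions with the same data coincide,\\
iii) the map from the data to the space in i) is Lipschitz on bounded sets of compatible data, and real analytic on linear spaces of compatible data.
\end{definition}

Our main result is the following. We write
$$s_*(m)=\max\big(\tfrac m2+\tfrac14,\ 2m-\tfrac94\big).$$

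\begin{theorem}\label{thm:local}
Suppose that $s$ and $m$ are not exceptional and that
\begin{equation}\label{range}
m\ge-\tfrac12,\qquad s_*(m)\le s\le m+2.
\end{equation}
Then \eqref{ZS} is locally well--posed at $(s,m)$. The time $T$ depends only on $s$, $m$ and the norm of the data at regularity $(0,-\frac12)$.
\end{theorem}

\begin{rmk}
The set \eqref{range} is the closed quadrilateral with vertices
$$(s,m)=(0,-\tfrac12),\quad(\tfrac32,-\tfrac12),\quad(\tfrac{25}4,\tfrac{17}4),\quad(\tfrac{13}{12},\tfrac53),$$
none of which is exceptional. It contains \eqref{ETrange}, and for $m\le\frac53$ it coincides with the closure of \eqref{plane}. For $s\le m+1$ our solutions lie in the class used in \cite{ET2}. Conversely, the solutions of \cite{ET2} are solutions in the sense of Definition~\ref{def:lwp}, so they do not depend on the extension.
\end{rmk}

The second theorem covers every pair $(s,m)$ outside \eqref{range}. In particular, well--posedness fails for all $s$ once $m>\frac{17}4$.

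\begin{theorem}\label{thm:ill}
Let $T>0$ be sufficiently small.\\
i) Suppose that $m<-\frac12$, or $s<\frac m2+\frac14$, or $s>m+2$. Then the second derivative at the origin of the solution map, restricted to $f,g,h\in C_c^\infty(U)$ and $k=\ell=0$, is unbounded from $H^s\times H^m\times H^{m-1}$ to $C([0,T];H^s\times H^m)$.\\
ii) Suppose that $m>\frac53$ and $s<2m-\frac94$. Then there are $k_j\in C_c^\infty(\R\times(0,T))$ with $\|k_j\|_{\cH_S^s}\to0$ such that the solutions with $k=k_j$ and $f=g=h=\ell=0$ exist on $[0,T]$ and satisfy $\|n_j(T)\|_{H^m(U)}\to\infty$. (The value $+\infty$ is allowed.)
\end{theorem}

Part i) is inherited from $\R^2$. The mechanism behind part ii) is as follows. A unit bump times $1+e^{i(Nx-N^2t)}$ has $\cH^s_S$ norm about $N^{s+\frac14}$. With this boundary datum, $\Delta|u|^2$ has size $N^2$ and time frequency $N^2$. Away from the boundary the response of $n$ is nonresonant and has size $N^{-2}$. To restore the boundary condition, a free wave of amplitude $N^{-2}$ and \emph{spatial} frequency $N^2$ is emitted. Its $H^m$ norm is $N^{2m-2}$.

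As in \cite{BSZ,CK,ET2}, we solve the linear problems with the Fourier--Laplace transform, and we use the estimates of \cite{BHHT} for the resonant interactions. The boundary spaces come from \cite{RSZ,Aud,ET2}, and the temporal weights are modeled on \cite{CHN,San}. Uniqueness is proved in restriction norms, which were used for a half line problem in \cite{HY}, for example. Three further ingredients give the full range. We build the energy and Kato smoothing norms into the solution spaces, in a form that depends only on the modulus of the Fourier transform. We estimate the emitted wave by a sharp bilinear inequality on the boundary. Finally, to reach $m>s$ we rewrite $\Delta|u|^2$ by means of the Schr\"odinger equation, which reveals a cancellation in the boundary layer of $u$.

Section~\ref{sec:notion} contains the function spaces and the solution formulas. The linear and nonlinear estimates are proved in Sections~\ref{sec:lin} and \ref{sec:nonlin}. Theorem~\ref{thm:local} is proved in Section~\ref{sec:lwp} and Theorem~\ref{thm:ill} in Section~\ref{sec:ill}. Two elementary lemmas are placed in the Appendix.

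\subsection{Notation}
The variables dual to $(x,y,t)$ are $(\xi_1,\xi_2,\tau)$, and $\xi=(\xi_1,\xi_2)$. We put $\cL=i\partial_t+\Delta$, $\Box=\partial_t^2-\Delta$ and $D_0v=v|_{y=0}$, and we fix $\kappa\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$. We use the weights
\begin{gather*}
\lambda=(\la\xi\ra^2+|\tau|)^{\frac12},\qquad \mu=\la\xi\ra+|\tau|,\qquad \nu=\mu/\lambda,\\
\sigma=\la\tau+|\xi|^2\ra,\qquad\rho=\big\la|\tau|-|\xi|\big\ra.
\end{gather*}
They satisfy $1\le\nu\le\lambda$, $\nu\les\rho$ and $\sigma,\rho\les\lambda^2$. A subscript $0$ denotes the value at $\xi_2=0$. A weight written in front of a function acts as a Fourier multiplier, and $P_A$ is the Fourier restriction to a set $A$. Let
$$\fE=\{|\tau|\le\tfrac14\la\xi\ra^2\},\qquad\fT=\{|\tau|>4\la\xi\ra\}.$$
On $\fE$ we have $\sigma\sim\lambda^2\sim\la\xi\ra^2$. Off $\fE$ we have $\rho\sim\mu\sim\lambda^2$ and $\nu\sim\lambda$. Besides the $L^2$ norm $\|\cdot\|_2$ we use
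$$\|v\|_E=\|\widehat v\|_{L^2_\xi L^1_\tau},\qquad \|v\|_K=\|\widehat v\|_{L^2_{\xi_1,\tau}L^1_{\xi_2}},$$
which control $C_tL^2_{x,y}$ and $C_yL^2_{x,t}$, respectively.

\section{Notion of a solution}\label{sec:notion}

The boundary spaces are defined by
\begin{equation}\label{bdry}
\|k\|_{\cH_S^s}=\|\lambda_0^s\sigma_0^{\frac14}k\|_2,\qquad\|\ell\|_{\cH_W^m}=\|\mu_0^{m-\frac14}\rho_0^{\frac14}\ell\|_2.
\end{equation}
Locally in time they agree with those of \cite{ET2}. The Bourgain spaces $X_S^{s,b}$ and $X_W^{m,b}$ have norms $\|\la\xi\ra^s\sigma^bu\|_2$ and $\|\la\xi\ra^m\rho^bn\|_2$. Let
$$w^{s,r}=\min(\lambda^s,\lambda^r\nu^{s-r}).$$
This weight increases with $s$ and with $r$. It equals $\lambda^s$ if $r\ge s$, and it is always comparable to $\lambda^s$ off $\fE$. The solution spaces are defined by
\begin{align*}
\|u\|_{\cX^{s,r}}&=\|w^{s,r}\sigma^{\frac12}u\|_2+\|w^{s,r+1}u\|_E+\|w_0^{s,r}\sigma_0^{\frac14}u\|_K,\\
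\|n\|_{\cY^m}&=\|\lambda^m\nu^{\frac34}\rho^{\frac12}n\|_2+\|\la\xi\ra^{m-1}\mu\,n\|_E+\|\mu_0^{m-\frac14}\rho_0^{\frac14}n\|_K,
\end{align*}
and the spaces for the forcing terms by
$$\|F\|_{\cN^{s,r}}=\|\sigma^{-1}F\|_{\cX^{s,r}},\qquad\|G\|_{\cM^m}=\|(\rho\mu)^{-1}G\|_{\cY^m}.$$
We write $\cX^s=\cX^{s,s}$, and $\cX^{s,r}(Q_T)$, $\cY^m(Q_T)$ for the restriction spaces. For $s\ge0$ and $m\ge-\frac12$,
\begin{gather*}
\cX^s\subset X_S^{s,\frac12}\cap C_y\cH_S^s,\qquad \cX^{s,r}\subset C_tH^s\ \text{ if }s\le r+1,\\
\cY^m\subset X_W^{m,\frac12}\cap C_tH^m\cap C^1_tH^{m-1}\cap C_y\cH_W^m.
\end{gather*}
A translation of $\tau$ by $\tau'$ changes each weight by at most a power of $\la\tau'\ra$. Hence multiplication by a function in $C_c^\infty(\R_t)$ is bounded on all of these spaces.

We call $(s,m)$ \emph{admissible} if $m\ge-\frac12$ and $0\le s\le m+2$, or if $m\ge\frac12$ and $0\le s\le m+2+\frac1{10}$. The extra $\frac1{10}$ is needed only to reach the vertex $(\frac{25}4,\frac{17}4)$. For an admissible pair we set
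\begin{equation}\label{rac}
\begin{gathered}
r=\min(s,m+1),\qquad a=s-r,\qquad c=\max(a-1,0),\\
w=w^{s,m+1}=\lambda^r\nu^a,\qquad\tilde w=w^{s,m+2}=\lambda^{s-c}\nu^c.
\end{gathered}
\end{equation}
Then $c\le\frac1{10}$ and $a\le r+\frac12$. If $a>0$, then $r=m+1\ge\frac12$.

We now write down the linear solution operators. Let
\begin{align*}
\cI_SF&=\kappa e^t\cF^{-1}\big[(i-\tau-|\xi|^2)^{-1}\cF(\kappa e^{-t}F)\big],\\
\cI_WG&=\kappa e^t\cF^{-1}\big[((1+i\tau)^2+|\xi|^2)^{-1}\cF(\kappa e^{-t}G)\big].
\end{align*}
The two symbols have size $\sigma^{-1}$ and $(\rho\mu)^{-1}$. So $\cI_S:\cN^{s,r}\to\cX^{s,r}$ and $\cI_W:\cM^m\to\cY^m$ are bounded, and they are right inverses of $\cL$ and $\Box$ for $|t|<2$. Fix a smooth $\chi$ equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. The boundary operators $\cP_S$ and $\cP_W$ are given by
$$\cP k=\kappa e^t\cF_{x,t}^{-1}\big[e^{-y\omega}\chi(y\re\omega)\cF_{x,t}(\kappa e^{-t}k)\big],\qquad\re\omega>0,$$
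with $\omega^2=\tau+\xi_1^2-i$ and $\omega^2=(1+i\tau)^2+\xi_1^2$, respectively. For $|t|<2$, $\cP k$ solves the homogeneous equation in $y>0$ and has trace $k$. For $y\ge0$ all these symbols are bounded and holomorphic in $\operatorname{Im}\tau<0$. Therefore the operators are \emph{causal}: if the input vanishes for $t<0$, then the output vanishes for $t<0$, $y\ge0$.

Let $f_\odd$ denote the odd extension in $y$. It is a bounded map $H^s(U)\to H^s(\R^2)$ for $-\frac32<s<\frac12$, defined by duality when $s<0$. For $s>\frac12$, $s\ne2j+\frac12$, it is bounded on the subspace where $D_0\Delta^jf=0$ for all $2j+\frac12<s$. These facts follow from the standard results on extension by zero \cite[Chapter 1]{LM}. We define
\begin{equation}\label{def:S}
\begin{aligned}
\cS(f,k,F)&=V+\kappa e^{it\Delta}(f-V(0))_\odd,\\
V&=\cI_SF+\cP_S(k-D_0\cI_SF),
\end{aligned}
\end{equation}
and
\begin{equation}\label{def:W}
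\begin{aligned}
\cW(g,h,\ell,G)&=V+\kappa\cos(t|\nabla|)(g-V(0))_\odd+\kappa\frac{\sin(t|\nabla|)}{|\nabla|}(h-V_t(0))_\odd,\\
V&=\cI_WG+\cP_W(\ell-D_0\cI_WG).
\end{aligned}
\end{equation}
When $m=-\frac12$ we require that
\begin{equation}\label{endcompat}
h-\partial_t\cP_W\ell|_{t=0}\ \text{ has an odd extension in }H^{-\frac32}(\R^2),
\end{equation}
and we add the norm of this extension to the norm of the data. The extension is unique, since an element of $H^{-\frac32}(\R^2)$ supported on $\{y=0\}$ has the form $\phi(x)\delta(y)$ and so is even. Condition \eqref{endcompat} is automatic for data with $m>-\frac12$. By causality it also holds if $h$ has an extension in $H^{-\frac32}(\R^2)$ supported in $\overline U$ and $\ell$ is supported in $t\ge0$. It is necessary for the linear problem, as one sees by applying the next lemma to $n-\cP_W\ell$.

\begin{lemma}\label{lem:unique}
Let $v\in C([0,T];H^{-\frac12}(U))$ be continuous in $y\ge0$ with values in $\mathcal D'(\R\times(0,T))$. Suppose that $D_0v=0$, and that $\cL v=0$ or $\Box v=0$ in $Q_T$. Then $v_\odd$ solves the same equation in $\R^2\times(0,T)$. If the initial data of $v$ vanish in $U$, then $v=0$.
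\end{lemma}

\begin{proof}
Mollify $v$ in $(x,t)$. The equation expresses $\partial_y^2$ through derivatives in $(x,t)$, so the mollified function is smooth up to $y=0$, where it vanishes. Its odd extension therefore solves the equation across $y=0$, and we pass to the limit. Thus $v_\odd$ is a free solution in $C([0,T];H^{-\frac12}(\R^2))$. In the wave case this forces $\partial_tv_\odd(0)\in H^{-\frac32}(\R^2)$. If the data vanish in $U$, then the data of $v_\odd$ are odd elements of $H^{-\frac32}(\R^2)$ supported on $\{y=0\}$, so they are zero.
\end{proof}

With $\kappa_T=\kappa(t/T)$ and $\chi_T=\chi_{[0,T]}(t)$, we will solve the following system on $\R^2\times\R$:
\begin{equation}\label{eq:duhamel}
u=\cS\big(f,k,(\kappa_Tn)u\big),\qquad n=\cW\big(g,h,\ell,\Delta|\chi_Tu|^2\big).
\end{equation}
The product $nu$ is defined by \eqref{tri} below. It is the limit of the products of space-time mollifications, so its restriction to $Q_T$ depends only on the restrictions of $n$ and $u$. The same applies to the bilinear expressions in Proposition~\ref{prop:Whigh}. We allow $n$ to be complex. For real $g,h,\ell$ it is real on $Q_T$ by Lemma~\ref{lem:unique}.

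\section{A priori linear estimates}\label{sec:lin}

\begin{prop}\label{prop:bdry} (Boundary operators)
Let $(s,m)$ be admissible. Then $\cP_S:\cH_S^s\to\cX^s$ and $\cP_W:\cH_W^m\to\cY^m$ are bounded. Moreover, $\cP_SD_0$ is bounded on $\cX^{s,m+1}$ and $\cP_WD_0$ is bounded on $\cY^m$.
\end{prop}

\begin{proof}
We may ignore the factors $\kappa e^{\pm t}$. Write $\omega=\alpha+i\beta$, and let $\phi(y)=e^{-y}\chi(y)$, a Schwartz function. The Fourier transform of $\cP k$ is $\widehat k(\xi_1,\tau)\Phi$, where
$$\Phi=\alpha^{-1}\widehat\phi(z),\qquad z=(\xi_2+\beta)/\alpha.$$
Since $|\omega+i\xi_2|=\alpha\la z\ra$, we have
\begin{equation}\label{zbound}
|\xi_2|\les|\omega|\la z\ra,\qquad|\omega^2+\xi_2^2|\les\alpha|\omega|\la z\ra^2.
\end{equation}
Hence, for every $C$,
\begin{equation}\label{Phi}
\int\la z\ra^C|\Phi|\,d\xi_2\les1,\qquad\int\la z\ra^C|\omega^2+\xi_2^2||\Phi|^2\,d\xi_2\les|\omega|.
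\end{equation}

In the Schr\"odinger case $|\omega^2+\xi_2^2|=\sigma$ and $|\omega|^2=\sigma_0$. By \eqref{zbound}, $\lambda\sim\lambda_0$ and $\mu\sim\mu_0$ up to powers of $\la z\ra$. In the wave case $|\omega^2+\xi_2^2|\sim\rho\mu$ and $|\omega|^2\sim\rho_0\mu_0$. Here $\la\xi\ra$, $\lambda$ and $\mu$ are all comparable to $\mu_0$ up to powers of $\la z\ra$. This is clear from \eqref{zbound} if $|\tau|\le2\la\xi_1\ra$. Otherwise $\alpha\les1$, so that $\rho\les\la z\ra^2$ by \eqref{zbound}, and $\mu\les\la\xi\ra+\rho$. Now \eqref{Phi} bounds the $L^2$ and $K$ parts of $\|\cP_Sk\|_{\cX^{s,m+1}}$ by $\|w_0\sigma_0^{1/4}k\|_2$, and those of $\|\cP_W\ell\|_{\cY^m}$ by $\|\ell\|_{\cH_W^m}$.

For the $E$ parts, put $\gamma=1/|\omega|$ in the Schr\"odinger case and $\gamma=\mu_0/|\omega|$ in the wave case. We claim that, uniformly in $\xi_1$,
\begin{equation}\label{carleson}
\Big\|\int\la z\ra^C|\Phi|\,|H(\tau)|\,d\tau\Big\|_{L^2_{\xi_2}}\les\|\gamma^{-\frac12}H\|_{L^2_\tau}.
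\end{equation}
The function $\la z\ra^C|\Phi|$ is dominated by the Poisson kernel at the point $-\beta+i\alpha$. By duality and Carleson's embedding theorem \cite[Chapter I]{Gar}, it suffices to show that the image of $\gamma\,d\tau$ under $\tau\mapsto-\beta+i\alpha$ is a Carleson measure. This map parametrizes injectively a part of an algebraic curve of degree at most four, which has length $O(R)$ in any disc of radius $R$. We have $\gamma\les|\partial_\tau\omega|$, except in the wave case when $|\tau|\le\frac12\la\xi_1\ra$. That arc has mass $\les\la\xi_1\ra$ and lies at height $\alpha\gtrsim\la\xi_1\ra$. This proves \eqref{carleson}.

Inequality \eqref{carleson} completes the proof for the wave equation, and it gives
$$\|\tilde w\,\cP_Sk\|_E\les\|\tilde w_0\sigma_0^{\frac14}k\|_2.$$
The right side is comparable to $\|w_0\sigma_0^{1/4}k\|_2$ if $a=0$, or if $\widehat k$ is supported in $|\tau|>\frac14\la\xi_1\ra^2$. Taking $m$ large, so that $a=0$, we obtain $\cP_S:\cH^s_S\to\cX^s$. It remains to consider $a>0$ and the part $k$ of $D_0v$ with $|\tau|\le\frac14\la\xi_1\ra^2$. There $\alpha\sim|\omega|\sim\lambda_0\sim\la\xi_1\ra$, so $\la z\ra\sim\la\xi\ra/\la\xi_1\ra$, and
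$$\|\tilde w\,\cP_Sk\|_E\les\|\la\xi_1\ra^{-\frac12}\tilde w_0\widehat k\|_{L^2_{\xi_1}L^1_\tau}\les\|\tilde wv\|_E.$$
The last step is Cauchy--Schwarz in $\xi_2$, since $\tilde w\gtrsim(\la\xi\ra/\la\xi_1\ra)^{s-2c}\tilde w_0$ and $s-2c>\frac12$.
\end{proof}

\begin{prop}\label{prop:kato} (Kato smoothing for the Duhamel terms)
Let $b=\frac12-\eps$ with $0<\eps\le\frac1{18}$.\\
i) If $(s,m)$ is admissible, then
\begin{equation}\label{Nnorm}
\|F\|_{\cN^{s,m+1}}\les\|\lambda^s\sigma^{-b}P_{\fE^c}F\|_2+\|\lambda^{-1}\nu^\eps wP_\fE F\|_2+\|\lambda^{-2}\tilde wP_\fE F\|_E.
\end{equation}
The right side is $\les\|\lambda^s\sigma^{-b}F\|_2$, and its first two terms are $\les\|w\sigma^{-b}F\|_2$.\\
ii) Let $m\ge-\frac12$ and $\Omega=\max(\lambda^{m-1},\la\xi\ra^{m-1})\rho^{-b}$. Then
\begin{equation}\label{Mnorm}
\|G\|_{\cM^m}\les\|\Omega G\|_2+\|\mu_0^{m-\frac14}\rho_0^{\frac14}(\rho\mu)^{-1}P_\fD G\|_K,
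\end{equation}
where $\fD=\{|\xi_2|>4\mu_0\}$ if $m<0$, $\fD=\emptyset$ if $0\le m\le\frac32$, and $\fD=\fT$ if $m>\frac32$.
\end{prop}

\begin{proof}
i) Off $\fE$ we apply Cauchy--Schwarz, in $\tau$ for the $E$ part and in $\xi_2$ for the $K$ part, using $1-b>\frac12$ and Lemma~\ref{lem:int}. On $\fE$ only the $K$ part needs an argument. Let $p=2r-2a+1\ge0$. Then $w_0^2\sigma_0^{1/2}\les\lambda_0^p\mu_0^{2a}$, so by Cauchy--Schwarz it suffices to check that
$$\int(\lambda\nu^\eps w)^{-2}d\xi_2=\int\lambda^{-p-1}\mu^{-2a}\nu^{-2\eps}d\xi_2\les\lambda_0^{-p}\mu_0^{-2a}.$$
If $a=0$ this holds because $p\ge1$. If $a>0$, use $\lambda^{-p}\le\lambda_0^{-p}$ and $\int\lambda^{2\eps-1}\mu^{-2a-2\eps}d\xi_2\les\mu_0^{-2a}$. The last sentence of i) follows from $\lambda^{-1}\nu^\eps\les\sigma^{-b}$ and Cauchy--Schwarz over $|\tau|\les\lambda^2$.

ii) The $L^2$ part has the weight $\lambda^{m-1}\nu^{-\frac14}\rho^{-\frac12}\le\Omega$. The $E$ part has the weight $\la\xi\ra^{m-1}\rho^{-1}$ and is handled by Cauchy--Schwarz in $\tau$. For the $K$ part we apply Cauchy--Schwarz in $\xi_2$. Off $\fT\cup\fD$ we have $\Omega\sim\mu^{m-1}\rho^{-b}$ and $\mu^{-m}\les\mu_0^{-m}$, and Lemma~\ref{lem:int} applies. On $\fT$ we have $\rho\sim\mu\sim\rho_0\sim\mu_0$, and for $m\le\frac32$,
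$$\mu_0^{2m-4+2b}\int_{|\xi_2|\le\mu_0}\lambda^{2-2m}d\xi_2\les\mu_0^{-2\eps}\log(2\mu_0)\les1.\qedhere$$
\end{proof}

\begin{prop}\label{prop:linear} (Linear problems)\\
i) Let $(s,m)$ be admissible, with $s$ not exceptional, and let $(f,k,F)\in H^s(U)\times\cH_S^s\times\cN^{s,m+1}$. Assume the first line of \eqref{compat} for $u_0=f$, $u_{j+1}=i\Delta u_j-i\partial_t^jF(0)$. If $s>m+2$, assume also that $F(0)\in H^{s-2}(U)$. Then $u=\cS(f,k,F)$ solves $\cL u=F$ in $Q_1$ with data $(f,k)$, and $\|u\|_{\cX^{s,m+1}}$ is bounded by these norms.\\
ii) Let $m>-\frac12$ not be exceptional, and let $(g,h,\ell,G)\in H^m(U)\times H^{m-1}(U)\times\cH_W^m\times\cM^m$. Assume the second line of \eqref{compat} for $n_0=g$, $n_1=h$, $n_{j+2}=\Delta n_j+\partial_t^jG(0)$. Then $n=\cW(g,h,\ell,G)$ solves $\Box n=G$ in $Q_1$ with data $(g,h,\ell)$, and $\|n\|_{\cY^m}$ is bounded by these norms. The same holds for $m=-\frac12$ under \eqref{endcompat}, provided that $G$ vanishes for $t<0$.
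\end{prop}

\begin{proof}
After multiplication by $\kappa$, a free solution has a Fourier transform that decays faster than any power of $\sigma$ or $\rho$. So by Lemma~\ref{lem:int} it lies in $\cX^s$ or $\cY^m$ when its data lie in $H^s$ or $H^m\times H^{m-1}$. An odd free solution has zero trace. The functions $V$ in \eqref{def:S} and \eqref{def:W} are controlled by Proposition~\ref{prop:bdry}. It remains to bound the odd extensions.

i) Since $\tilde w\ge\lambda^{s-2}\mu$, we have $\partial_t^jV\in C_tH^{s-2j}$ for $1\le j\le\frac s2$. Also $V\in C_tH^{s-c}$. If $c>0$, then $\Delta V(0)=F(0)-iV_t(0)\in H^{s-2}(U)$, and $D_0V(0)=k(0)\in H^{s-\frac12}(\R)$ by Cauchy--Schwarz in $\tau$. So $V(0)\in H^s(U)$ by elliptic regularity. In all cases $f-V(0)\in H^s(U)$, and on $U$
$$(i\Delta)^j(f-V(0))=u_j-\partial_t^jV(0).$$
For $2j+\frac12<s$ the right side has zero trace, because $D_0V=k$ for $|t|<2$. Thus $(f-V(0))_\odd\in H^s(\R^2)$.

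ii) We have $g-V(0)\in H^m(U)$ and $h-V_t(0)\in H^{m-1}(U)$. If $j+\frac12<m$, then $\int\mu_0^{2j-2m+\frac12}\rho_0^{-\frac12}d\tau\les1$. So the $K$ part of the norm shows that $\partial_t^jV$ is continuous in $(y,t)$ with values in $L^2_x$. The function $n_j-\partial_t^jV(0)$ equals $\Delta^{j/2}(g-V(0))$ for even $j$ and $\Delta^{(j-1)/2}(h-V_t(0))$ for odd $j$, and it has zero trace. Hence both odd extensions are bounded. If $m=-\frac12$ and $G$ vanishes for $t<0$, then by causality $V$ and $\cP_W\ell$ have the same initial data on $U$, and we use \eqref{endcompat}.
\end{proof}

\section{Nonlinear Estimates}\label{sec:nonlin}

\begin{prop}\label{prop:S}
Let $(s,m)$ be admissible. If $m>-\frac12$ and $\delta=\frac1{10}\min(1,2m+1)$, then
$$\|nu\|_{\cN^{s,m+1}}\les\|n\|_{\cY^m}\|\lambda^{-\delta}u\|_{\cX^{s,m+1}}.$$
If $m=-\frac12$, the same holds for some $\delta=\delta(s)>0$ after adding $\|n\|_{X_W^{-1/2,4/9}}\|u\|_{\cX^{s,1/2}}$ to the right side.
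\end{prop}

\begin{prop}\label{prop:Wlow}
Let $-\frac12\le m<\frac12$ and $s=s_*(m)$. Then
$$\|\Delta(u\bar v)\|_{\cM^m}\les\|u\|_{\cX^s}\|v\|_{\cX^s}.$$
If $m=-\frac12$, the space $\cX^0$ can be replaced by $X_S^{0,\frac49}$.
\end{prop}

For $m>s$ the boundary layer of $u$ prevents such an estimate. We use instead the form
$$Q(u,v)=\Delta(u\bar v)-\bar v\,\cL u-u\,\overline{\cL v}.$$
Wherever $\cL u=F$ holds, we have $\Delta|u|^2=Q(u,u)+2\re(F\bar u)$.

\begin{prop}\label{prop:Whigh}
Let $\frac12<m\le\frac{17}4$, $s=s_*(m)$ and $r=\min(s,m)$. Then
\begin{align}
\|Q(u,v)\|_{\cM^m}&\les\|u\|_{\cX^{s,r}}\|v\|_{\cX^{s,r}},\label{Qest}\\
\|F\bar v\|_{\cM^m}&\les\big(\|F\|_{\cN^{s,r}}+\|\la\xi\ra^{m-\frac34}F\|_2\big)\|v\|_{\cX^{s,r}}.\label{Fest}
\end{align}
\end{prop}

The proofs rely on the following results of \cite{BHHT}.

\begin{prop}\label{prop:BHHT} \cite[Propositions 4.2 and 4.3]{BHHT}
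For $b>\frac5{12}$,
\begin{equation}\label{tri}
\Big|\int nu\bar v\,dx\,dy\,dt\Big|\les\|n\|_{X_W^{-\frac12,b}}\|u\|_{X_S^{0,b}}\|v\|_{X_S^{0,b}}.
\end{equation}
Suppose that $\widehat{v_j}$ is supported where $\la\xi\ra\sim N_j$, $\sigma\sim L_j$, and that $\widehat n$ is supported where $\la\xi\ra\sim N$, $\rho\sim L$. Then
\begin{align*}
\|v_1v_2\|_2&\les(N_1/N_2)^{\frac12}(L_1L_2)^{\frac12}\|v_1\|_2\|v_2\|_2,\\
\|nv_1\|_2&\les\min(1,N/N_1)^{\frac12}(LL_1)^{\frac12}\|n\|_2\|v_1\|_2,
\end{align*}
and any factor on the left may be conjugated.
\end{prop}

All our norms are monotone functions of the modulus of the Fourier transform. We may therefore assume that Fourier transforms are nonnegative, replace symbols by upper bounds, and restrict freely to regions of frequency space. For dyadic $N\ge1$, let $u_N$ be the part of $u$ with $N\le\lambda<2N$. In a product, weights without primes refer to the output frequency, and weights with one or two primes refer to the first or second factor. We take $b=\frac12-\eps$, with $\eps$ small depending on $s$ and $m$. We write $A\lea B$ if $A\les N^{C\eps}B$, where $N$ is the largest dyadic frequency present. Contributions bounded by a negative power of that frequency are summable.

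Bernstein's inequality gives $\|u_M\|_{L^\infty}\les M\|u_M\|_E$. It also gives
\begin{equation}\label{bern}
\|uv\|_2\les J\|u\|_2\|v\|_E,\qquad\|uv\|_E\les J\|u\|_E\|v\|_E,
\end{equation}
if one of the factors, or the output, is restricted to $\la\xi\ra\les J$.

\begin{cor}
We have
\begin{align}
\|u_N\bar v_M\|_2&\lea(M/N)^{\frac12}\|\sigma^bu_N\|_2\|\sigma^bv_M\|_2\qquad\text{if }M\les N,\label{B1}\\
\|n_Mu_N\|_2&\lea\min\big(\|\rho^bn_M\|_2,\,N^{-\frac12}\|\la\xi\ra^{\frac12}\rho^bn_M\|_2\big)\|\sigma^bu_N\|_2,\label{B2}\\
\|u_M\|_{L^2_tL^\infty_{x,y}}&\les M^{C\eps}\|\sigma^bu_M\|_2.\label{B3}
\end{align}
\end{cor}

\begin{proof}
Since $\sigma,\rho\les\lambda^2$, summing over spatial frequencies and modulations costs only a small power. For the part of $u_N$ with $\la\xi\ra\sim N$, \eqref{B1} and \eqref{B2} follow from Proposition~\ref{prop:BHHT}. On the remaining part $\sigma\sim N^2$, and we use \eqref{bern} together with $\|v_M\|_E\lea\|\sigma^bv_M\|_2$ and $\|n_M\|_E\lea\|\rho^bn_M\|_2$. For \eqref{B3}, apply on unit time intervals Bernstein's inequality and the Strichartz embedding $X_S^{0,\frac12+\eps}\subset L^p_tL^q_{x,y}$, where $\frac1p+\frac1q=\frac12$ and $q=1/\eps$. Then sum the squares.
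\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
We use \eqref{rac} and \eqref{Nnorm}. Normalize $\|n\|_{\cY^m}=\|u_M\|_{\cX^{s,m+1}}=1$. Apart from one term when $m=-\frac12$, we will bound $nu_M$ by $M^{-\delta'}$ with some $\delta'>\delta$, which suffices. Let $N$ be the frequency of the output and $N'$ that of $n$.

\emph{Case 1: $N\les M$.} Then $N'\les M$ and $\max(N,N')\sim M$.

Suppose first that $m\ge\frac12$. Then $\|\la\xi\ra^{\frac12}\rho^bn\|_2\les1$ and $\|\rho^bn_{N'}\|_2\les N'^{-\frac12}$. Also $\|u_M\|_2\les M^{c-s}$, since $w\sigma^{\frac12}\gtrsim\lambda^{s-c}$. We pair $n_{N'}$ with the dual function and apply \eqref{B2}. This gives
$$\|\lambda^s\sigma^{-b}(n_{N'}u_M)_N\|_2\lea M^{s-\frac12}\|u_M\|_2\les M^{-\frac25}.$$

Now let $m<\frac12$, so that $a\le1$ and $c=0$. Write $u_M=u^h+u^e$, where $u^e=P_\fE u_M$ if $a>0$ and $u^e=0$ if $a=0$. On the Fourier support of $u^h$ we have $w''\sim M^s\gtrsim\lambda^s$. If $m=-\frac12$, we sum $u^h$ over $M$ first and apply \eqref{tri}. This gives the additional term in the statement. If $m>-\frac12$, then \eqref{tri} gives the bound $M^{-(2m+1)/8}$ for the part of $n$ with $\la\xi'\ra\ge M^{\frac14}$. For the rest of $n$, \eqref{B2} gives $\lea M^{-\frac14}$.

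For $u^e$ we have $a>0$, and we claim that
\begin{equation}\label{wsplit}
w\les M^{\frac14}\nu'w''.
\end{equation}
Indeed, $\mu\le\mu'+\mu''\les\nu'\mu''$ because $\lambda'\les M\les\mu''$. If $r\ge a$, then \eqref{wsplit} follows from $w=\lambda^{r-a}\mu^a$. If $r<a$, write $w=\mu^{\frac s2}(\mu/\lambda^2)^{\frac{a-r}2}$, and use $\lambda^{-1}\le\mu/\lambda^2\le1$, $a-r\le\frac12$ and $\frac s2\le1$. Next, $\|\nu n_{N'}\|_E\les M^{\frac12}$ and $\|wu^e\|_2\les M^{-1}$. Applying \eqref{B3} to the dual function, we obtain
$$\|w\sigma^{-b}(n_{N'}u^e)_N\|_2\lea M^{\frac14}\|\nu n_{N'}\|_E\|wu^e\|_2\les M^{-\frac14}.$$
By \eqref{bern}, the third term in \eqref{Nnorm} is
$$\les N^{s-1}M^{\frac12-s}\les M^{-\min(\frac12,s-\frac12)}.$$
This is enough, since $s-\frac12>m+\frac12\ge0$.

\emph{Case 2: $N\gg M$.} Then $N'\sim N$.

If the output lies off $\fE$, then $|\tau'|\sim N^2$, and this part of $n$ has $L^2$ norm $\les N^{-m-\frac74}$. By duality and \eqref{B1}, the first term in \eqref{Nnorm} is
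$$\lea N^{s-m-\frac74}(M/N)^{\frac12}M^{-r}\les N^{-\frac3{20}}.$$
Here we used $s\le m+1$ if $a=0$, and $r\ge\frac12$, $s\le m+\frac{21}{10}$ if $a>0$.

If the output lies in $\fE$, then $\la\xi\ra\sim\la\xi'\ra\sim N$ and $\nu\les\max(\nu',\nu'')$. For this part of $n$ the numbers
$$d_N=\|\lambda^m\nu\,n_{N'}\|_E+\|\lambda^m\nu^{\frac54}n_{N'}\|_2$$
are square summable. The outputs for different $N$ have finitely overlapping supports in $\xi$, so it suffices to prove the bound $d_NM^{-\frac14}$. The second term in \eqref{Nnorm} has the weight $N^{r-1}\nu^{a+\eps}$. If $\nu''\ge\nu'$ or $a\le\frac34$, then $\nu^{a+\eps}\les\nu'(\nu'')^{a+\eps}$. We place $n$ in $L^\infty_tL^2$ and use \eqref{B3} to get
$$d_NN^{r-1-m}M^{-r+C\eps}\le d_NM^{-1-m+C\eps}.$$
Otherwise $\nu^{a+\eps}\les(\nu')^{\frac54}$ and $s-c\ge\frac54$. We place $n$ in $L^2$ and get
$$d_N\|u_M\|_{L^\infty}\les d_NM^{1-s+c}\le d_NM^{-\frac14}.$$
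The third term in \eqref{Nnorm} has the weight $N^{s-c-2}\nu^c\les N^{s-c-2}\nu'(\nu'')^c$. Since $s-c\le m+2$, \eqref{bern} bounds it by $d_NN^{s-c-2-m}M^{1-s+c}\le d_NM^{-1-m}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Wlow}]
We use \eqref{Mnorm}. Its first term is at most $\|\la\xi\ra^{m+1}\rho^{-b}(u\bar v)\|_2$. For $m=-\frac12$ we take $b=\frac49$, and the estimate is the dual form of \eqref{tri}. Let $m>-\frac12$, and consider $u_N\bar v_M$, where by symmetry $M\les N$. If $M\sim N$, then $\la\xi\ra^{m+\frac12}\les N^{2s}$. We apply \eqref{tri} and sum by Cauchy--Schwarz. Let $M\ll N$. Off $\fE$ we have $\rho\sim N^2$, and we use \eqref{B1}. If the output lies in $\fE$, then $\sigma'\sim N^2$. This part of $u_N$ has $L^2$ norm $\les N^{-s-1}$, and we apply \eqref{B2} to $v_M$ and the dual function. Both contributions are $\lea N^{m-s}$, and $m<s$.

The second term in \eqref{Mnorm} is present only when $m<0$. On $\fD$ we have $|\xi|^2\les\rho\mu$. Since the Fourier transforms are nonnegative, Sobolev embedding on $\R^2_{x,t}$ bounds this term by
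$$\|\mu_0^m(D_0u\,\overline{D_0v})\|_2\les\|D_0u\|_{L^q}\|D_0v\|_{L^q},\qquad q=\tfrac4{1-m}.$$
Interpolating the one dimensional $L^6$ Strichartz estimate with $L^2$ gives $\|k\|_{L^q}\les\|\sigma_0^\beta k\|_2$ for $\beta>\frac38(1+m)$. The $K$ part of the $\cX^s$ norm allows $\beta=\frac14+\frac s2=\frac38+\frac m4$, which is enough because $m<0$. For $m=-\frac12$, Lemma~\ref{lem:int} gives $\|\sigma_0^{7/36}u\|_K\les\|\sigma^{4/9}u\|_2$, and $\frac7{36}>\frac3{16}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Whigh}]
In this proof $r=\min(s,m)$, and $a=s-r=\max(m-\frac94,0)$. We have
\begin{equation}\label{rfacts}
r>\tfrac12,\qquad 2r\ge m+\tfrac12,\qquad r\ge m-\tfrac7{12},\qquad s\ge2m-\tfrac94.
\end{equation}
In \eqref{Fest} put $u=\sigma^{-1}F$. Both expressions are then bilinear operators in $(u,\bar v)$, with symbols
$$q=\tau'+\tau''+2\xi'\cdot\xi''\qquad\text{and}\qquad q=\sigma',$$
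where $(\xi,\tau)=(\xi'-\xi'',\tau'-\tau'')$. In both cases $|q|\les|\xi|^2+\sigma'+\sigma''$. Normalize the norms on the right sides, and let $G$ be the piece of the output under consideration. For $m>\frac32$, the second term in \eqref{Mnorm} is comparable to $\|\mu^{m-2}P_\fT G\|_K$.

\emph{Case 1: both factors have frequency $\sim N$.} There is a summable sequence $d_N$ such that
\begin{align}
\|\la\xi\ra^{-\frac12}\rho^{-\frac49}G\|_2&\les d_NN^{1-2r},\label{HH1}\\
\|P_{\la\xi\ra\sim J}G\|_2&\lea JN^{1-2r}.\label{HH2}
\end{align}
For the term $|\xi|^2$ in the bound for $q$, these follow from \eqref{tri} and \eqref{B1}, since $|\xi|\les N$. For the term $\sigma'$ we use $\|\sigma u_N\|_2\les N^{1-r}$. Then \eqref{HH2} follows from \eqref{bern}. Also, \eqref{B2} applied to $v$ and the dual function bounds the left side of \eqref{HH1} by $N^{\frac12+\frac19-2r+C\eps}$. The factor $N^{\frac19}$ accounts for passing from $\rho^b$ to $\rho^{\frac49}$. The term $\sigma''$ is symmetric.

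Since $\Omega\les N^{m-\frac12}\la\xi\ra^{-\frac12}\rho^{-\frac49}$, \eqref{HH1} and \eqref{rfacts} give $\|\Omega G\|_2\les d_N$. Let $m>\frac32$, and consider the part of $\fT$ where $\la\xi\ra\sim J$ and $|\tau|\sim L$. Here $J\les\min(L,N)$ and $L\les N^2$. By Cauchy--Schwarz in $\xi_2$ and the geometric mean of \eqref{HH1} and \eqref{HH2}, it contributes
$$\lea L^{m-2}J^{\frac12}\cdot J^{\frac34}L^{\frac29}N^{1-2r}=L^{m-\frac{16}9}J^{\frac54}N^{1-2r}.$$
If $m\le\frac{16}9$, this is $\les N^{m+\frac{17}{36}-2r}\le N^{-\frac1{36}}$. Otherwise it is $\les N^{2(m-r)-\frac{47}{36}}\le N^{-\frac5{36}}$.

In the remaining cases the frequencies are $N\gg M$. We rename the factors so that they are $u_N$ and $v_M$. We always have $|q|\les N^2$. We also have
\begin{equation}\label{cancel}
|q|\les\mu+NM\les\rho+NM,
\end{equation}
except in \eqref{Fest} when $F$ is the high frequency factor.

\emph{Case 2: the output lies off $\fE$.} Now $|\tau|\sim|\tau'|\sim N^2$ and $|q|/(\rho\mu)\les N^{-2}$. We estimate the three parts of the $\cY^m$ norm directly. By \eqref{B1}, the $L^2$ part is
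$$\lea N^{m-\frac14}N^{-r}(M/N)^{\frac12}M^{-r}\le N^{m-r-\frac34}\le N^{-\frac16}.$$
By \eqref{bern}, the $E$ part is $\les N^{\max(m-1,0)-r}M^{1-r}$. This is bounded by a negative power of $N$, by \eqref{rfacts}.

The $K$ part is the one that detects the emitted wave. For the part of $u_N$ with $|\tau'|\sim N^2$ we have $\|\sigma_0^{1/4}D_0u_N\|_2\les d_NN^{-s}$, where $d_N$ is now square summable. Lemma~\ref{lem:int} gives $\|\sigma_0^{1/4}D_0v_M\|_2\les M^{-r+C\eps}$. So by Lemma~\ref{lem:bdrybil} the $K$ part is
$$\les N^{2m-2}\|D_0u_N\,\overline{D_0v_M}\|_2\les d_NN^{2m-\frac94-s}M^{\frac34-r+C\eps}.$$
If $r>\frac34$, we sum in $M$, and then in $N$ by orthogonality in $\tau$. If $r\le\frac34$, then $m\le1$ and $s=r=\frac m2+\frac14$, so the bound is $\lea N^{m-2}$.

\emph{Case 3: the output lies in $\fE$.} Now $\la\xi\ra\sim\la\xi'\ra\sim N$, $\sigma'\sim N^2$ and $\Omega\sim N^{m-1}\rho^{-b}$. For this part of $u_N$,
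$$\|\nu^au_N\|_2\les N^{-r-1},\qquad\text{while}\qquad\|v_M\|_{L^\infty}\les M^{1-r}.$$
Suppose that \eqref{cancel} holds. For the term $\rho$ we use $\rho^{1-b}\lea N$ and the $L^\infty$ bound. For the term $NM$ we apply \eqref{B2} to $v_M$ and the dual function. Both give
\begin{equation}\label{HL}
\|\Omega G\|_2\lea N^{m-r-1}M^{1-r}\les N^{-\frac5{12}}.
\end{equation}
If $F$ is the high frequency factor, we use $\|F_N\|_2\les N^{\frac34-m}$ and \eqref{B2} to get $\|\Omega G\|_2\lea N^{-\frac14}$.

It remains to treat the second term in \eqref{Mnorm} when $m>\frac32$. Then $r>1$, and by Cauchy--Schwarz the term is $\les N^{\frac12}\|\mu^{m-2}G\|_2$.

Let $m\le2$, so that $r=s$. We have $N^{\frac12}\mu^{m-2}\les N^{m-\frac32}\Omega$, because $\mu\les N^2$. So under \eqref{cancel}, \eqref{HL} gives the bound $\lea N^{2m-s-\frac52}\le N^{-\frac14}$. If $F$ is the high frequency factor, we get directly $N^{m-\frac32}\|F_N\|_2\|v_M\|_{L^\infty}\les N^{-\frac34}$.

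Let $m>2$. Then $a\le m-2$, $a+1\le r$ and $\nu\les\nu'M$. Hence $\mu^{m-2}\les N^{2m-4-a}(\nu')^aM^a$. Using only $|q|\les N^2$, we get
$$N^{\frac12}\cdot N^{2m-4-a}\cdot N^2\cdot N^{-r-1}M^{a+1-r}\le N^{2m-s-\frac52}\le N^{-\frac14}.\qedhere$$
\end{proof}

\section{Local well--posedness}\label{sec:lwp}

We now prove Theorem~\ref{thm:local}. We construct the solution at the endpoint, and then raise its regularity in finitely many steps. For $\frac49<b'<\frac12$ and $T\le1$, in both families of Bourgain spaces,
\begin{equation}\label{cutoff}
\|\kappa_Tv\|_{X^{\cdot,\frac49}}+\|\chi_Tv\|_{X^{\cdot,\frac49}}\les T^{b'-\frac49}\|v\|_{X^{\cdot,b'}}.
\end{equation}
See \cite[Lemma 2.11]{Tao}, and recall that characteristic functions of intervals are uniformly bounded multipliers on $H^{\frac49}(\R)$.

\subsection*{Existence at the endpoint}
By \eqref{tri}, Proposition~\ref{prop:kato}, Proposition~\ref{prop:Wlow} and \eqref{cutoff},
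$$\|(\kappa_Tn)u\|_{\cN^{0,\frac12}}\les T^{\frac1{20}}\|n\|_{\cY^{-\frac12}}\|u\|_{\cX^0},\qquad\|\Delta(\chi_Tu\,\overline{\chi_Tv})\|_{\cM^{-\frac12}}\les T^{\frac1{10}}\|u\|_{\cX^0}\|v\|_{\cX^0}.$$
The second forcing term vanishes for $t<0$. Let $R$ be the norm of the data at regularity $(0,-\frac12)$. By Proposition~\ref{prop:linear}, the right side of \eqref{eq:duhamel} is a contraction on a ball of radius $CR$ in $\cX^0\times\cY^{-\frac12}$, if $T$ is small in terms of $R$. The fixed point depends analytically on the data, and its restriction to $Q_T$ solves \eqref{ZS}.

\subsection*{Uniqueness}
Let $(u,n)$ and $(u^*,n^*)$ be two solutions on $[0,T_0]$ with the same data. Fix extensions of both in $X_S^{0,b'}\times X_W^{-\frac12,b'}$, with $\frac49<b'<\frac12$. Let $T\le\min(T_0,1)$, and let $(d,e)$ be any extension of $(u-u^*,n-n^*)|_{Q_T}$ in the same space. Products are local, so Lemma~\ref{lem:unique} shows that on $Q_T$
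\begin{align*}
u-u^*&=\cS\big(0,0,\chi_Te\,\chi_Tu+\chi_Tn^*\chi_Td\big),\\
n-n^*&=\cW\big(0,0,0,\Delta(\chi_Td\,\overline{\chi_Tu}+\chi_Tu^*\,\overline{\chi_Td})\big).
\end{align*}
As above, the right sides have norm at most $CT^{b'-\frac49}\|(d,e)\|$, where $C$ depends only on the fixed extensions. Taking the infimum over $(d,e)$, we see that the difference vanishes on $Q_T$ for small $T$. Repeating the argument with the same step size covers $[0,T_0]$.

\subsection*{Regularity of the Schr\"odinger part}
Now let $(s,m)$ be as in the theorem. Suppose that $n|_{Q_T}$ has an extension in $\cY^{m'}$ for some $m'\le m$. Let $s'\le s$ not be exceptional, with $(s',m')$ admissible. We claim that $u|_{Q_T}$ has an extension in $\cX^{s',m'+1}$.

Let $m'>-\frac12$, and let $\delta=\delta(m')$ be as in Proposition~\ref{prop:S}. Starting from $\cX^0$, we raise the first index in steps of size at most $\delta$, avoiding exceptional values. So we may assume that $u\in\cX^{s'-\delta,m'+1}$. Then $F=nu\in\cN^{s',m'+1}$ by Proposition~\ref{prop:S}. If $s'>\frac52$, then $u,n\in C_tL^2$, and $F(0)=gf$ on $U$. If $s'>\frac92$, then $u,n\in C^1_tL^2$, and $F_t(0)=hf+gu_1$ on $U$. Thus the conditions in Proposition~\ref{prop:linear} i) are those in \eqref{compat}. If $s'>m'+2$, then $gf\in H^{s'-2}(U)$, since $s'-2\le m$ and $s\ge s'>\frac52$. Hence $\cS(f,k,F)\in\cX^{s',m'+1}$, and it equals $u$ on $Q_T$ by Lemma~\ref{lem:unique}.

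Let $m'=-\frac12$, so that $s'\le\frac32$. Take the fixed point $(u,n)$ of \eqref{eq:duhamel}, and put $Av=\cS(0,0,(\kappa_Tn)v)$. By Propositions~\ref{prop:linear} and \ref{prop:S} and by \eqref{cutoff}, the operator $AP_{\lambda>\Lambda}$ has norm
$$\les\big(T^{\frac1{20}}+C_T\Lambda^{-\delta}\big)R$$
on both $\cX^0$ and $\cX^{s',\frac12}$. Choose first $T$ and then $\Lambda$ so that both norms are at most $\frac12$. Since $P_{\lambda\le\Lambda}u\in\cX^{s'}$,
$$u=(1-AP_{\lambda>\Lambda})^{-1}\big(\cS(f,k,0)+AP_{\lambda\le\Lambda}u\big)\in\cX^{s',\frac12}.$$
This case is used only once, and it is the only further restriction on $T$.

\subsection*{Regularity of the wave part}
Suppose that $n\in\cY^{m'}$ with $m'<m$. Let $m''$ not be exceptional, with $m'<m''\le\min(m,m'+\frac1{20})$. We have $s_*(m'')\le s$. We also have $s_*(m'')\le m''+2$, because $m''\le\frac{17}4$. Choose a value $s'\le s$, not exceptional, with $0\le s'-s_*(m'')\le\frac1{20}$. Then $(s',m')$ is admissible, so we may take $u\in\cX^{s',m'+1}$.

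If $m''<\frac12$, then $s_*(m'')\le m'+1$. So $G=\Delta|u|^2\in\cM^{m''}$ by Proposition~\ref{prop:Wlow}.

If $m''>\frac12$, let $r=\min(s_*(m''),m'')\le m'+1$ and $F=nu$. By Proposition~\ref{prop:S}, $F\in\cN^{s',m'+1}$. Moreover $n\in L^2_tH^{m'}$ and $u\in L^\infty_tH^r$. By \eqref{rfacts}, $m''-\frac34\le\min(m',r)$ and $m''-\frac34<m'+r-1$. So the Sobolev product estimate gives $F\in L^2_tH^{m''-\frac34}$. By Proposition~\ref{prop:Whigh},
$$G=Q(u,u)+2\re(F\bar u)\in\cM^{m''}.$$
Since $\cL u=F$ on $Q_T$, mollification shows that $G=\Delta|u|^2$ on $Q_T$.

If $m''>\frac52$, it follows that $G(0)=\Delta|f|^2$ on $U$. If $m''>\frac72$, then also $G_t(0)=2\Delta\re(\bar fu_1)$. So the conditions in Proposition~\ref{prop:linear} ii) are those in \eqref{compat}. Hence $\cW(g,h,\ell,G)\in\cY^{m''}$, and it equals $n$ on $Q_T$ by Lemma~\ref{lem:unique}.

\subsection*{Conclusion}
Starting from $m'=-\frac12$, finitely many steps give $n\in\cY^m(Q_T)$. One more Schr\"odinger step gives $u\in\cX^{s,m+1}(Q_T)$. Each new extension is obtained from the data and the earlier extensions by bounded linear and bilinear maps, and in one step by a Neumann series. The conditions in Proposition~\ref{prop:linear} are linear in the data and the forcing term, so they define closed subspaces and hold for differences. The Lipschitz and analytic dependence at the endpoint therefore carries over to each step. This proves Theorem~\ref{thm:local}.

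\section{Ill--posedness}\label{sec:ill}

For data in $C_c^\infty$, the solution map is analytic at the endpoint regularity. Let $(u^{(1)},n^{(1)})$ be the linear solution. The quadratic term $(u^{(2)},n^{(2)})$ has zero data and solves
$$\cL u^{(2)}=n^{(1)}u^{(1)},\qquad\Box n^{(2)}=\Delta|u^{(1)}|^2.$$

\begin{proof}[Proof of Theorem~\ref{thm:ill} i)]
We first recall the examples on $\R^2$, which go back to \cite{BHHT,CHN}. By bilinearity we may take $n^{(1)}=e^{-it|\nabla|}g$ complex. If $u^{(1)}$ has frequency $\xi'$ and $n^{(1)}$ has frequency $\eta$, the resonance function is $\Theta=|\xi'+\eta|^2-|\xi'|^2-|\eta|$. Let $B=[-\frac1N,\frac1N]\times[-1,1]$. For $\xi'\in(-N,0)+B$ and $\eta\in(2N+1,0)+B$ we have $\Theta=O(1)$.

Let $\widehat f$ and $\widehat g$ be the characteristic functions of these two sets. For a small fixed $t$ we get
$$\|u^{(2)}(t)\|_{H^s}\gtrsim N^s|B|^{\frac32}\sim N^{-m-\frac12}\|f\|_{H^s}\|g\|_{H^m}.$$
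Next let $\widehat f$ be the characteristic function of $((-N,0)+B)\cup((N+1,0)+B)$. The same resonance gives
$$\|n^{(2)}(t)\|_{H^m}\gtrsim N^{m+1}|B|^{\frac32}\sim N^{m+\frac12-2s}\|f\|_{H^s}^2.$$
Finally let $\widehat f$ and $\widehat g$ be the characteristic functions of the unit discs centered at $0$ and $(N,0)$. Then $\Theta=N^2+O(N)$, and at $t=\pi N^{-2}$,
$$\|u^{(2)}(t)\|_{H^s}\gtrsim N^{s-2}\sim N^{s-m-2}\|f\|_{H^s}\|g\|_{H^m}.$$
So the quadratic term on $\R^2$ is unbounded in each of the three cases. By density it is unbounded on data in $C_c^\infty(\R^2)$.

Fix such data, translate them by $R$ in the $y$ direction, and take $k=\ell=0$. For large $R$ they lie in $C_c^\infty(U)$. The half--plane problems are solved by odd reflection, with forcing terms $\operatorname{sign}(y)n^{(1)}u^{(1)}$ and $\operatorname{sign}(y)\Delta|u^{(1)}|^2$. Translate back and let $R\to\infty$. The linear solutions are Schwartz functions, so the forcing terms converge in $C_tL^2$ to those on $\R^2$. The quadratic terms therefore converge as well. Testing against $C_c^\infty(\R^2)$ shows that any bound on $U$ would imply the same bound on $\R^2$.
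\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ill} ii)]
Fix $m_0=\frac53<m_1<\min(m,2)$, and let $s_i=2m_i-\frac94$. Take $f=g=h=\ell=0$, and let $Z(k)=n(T)$. By Theorem~\ref{thm:local}, $Z$ is real analytic near $0$ from the closure of $C_c^\infty(\R\times(0,T))$ in $\cH_S^{s_i}$ to $H^{m_i}(U)$. Its Taylor series begins with a quadratic term $Z_2(k,k)$.

Fix nonzero real functions $\phi\in C_c^\infty(\R)$ and $\psi\in C_c^\infty(0,T)$, and put
$$k^N=e^{i(Nx-N^2t)}\phi(x)\psi(t).$$
Then $\|k^N\|_{\cH_S^{s'}}\les N^{s'+\frac14}$ for $s'\ge0$ and $N\ge1$. We claim that for large $N$,
\begin{equation}\label{lower}
\|Z_2(k^N,k^0)\|_{H^{m_1}(U)}\gtrsim N^{2m_1-2}.
\end{equation}

By causality, the linear solution with boundary datum $k^N$ is $v^N=\cP_Sk^N$. Thus $Z_2(k^N,k^0)$ is the value at time $T$ of the solution of $\Box n=\re G$ with zero data, where $G=\Delta(v^N\overline{v^0})$. Since $|\omega|\les N^{\frac12}\la\xi_1-N\ra\la\tau+N^2\ra$, on $y\ge0$ we have
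$$\|\partial_x^i\partial_y^jv^N\|_{L^\infty_{y,t}L^2_x}\les N^{i+\frac j2}.$$
Since $\re\omega\gtrsim1/|\omega|$, all derivatives of $v^0$ lie in $L^\infty_t(L^1_y\cap L^\infty_y)L^2_x$ there. Hence, uniformly in $t\in[0,T]$,
$$\|D_0G+N^2k^Nk^0\|_{L^1_x}\les N,\qquad\|\partial_y^2G\|_{L^1(U)}\les N^3.$$
Let $|\xi_1-N|\le1$ and $\xi_2\sim N^2$. Two integrations by parts in $y$ give
$$\int_Ue^{-ix\xi_1}\sin(y\xi_2)G\,dx\,dy=-\frac{N^2}{\xi_2}e^{-iN^2t}\psi(t)^2\,\widehat{\phi^2}(\xi_1-N)+O(N^{-1}).$$
The same integral for $\overline G$ is $O(N^{-1})$. We multiply by $|\xi|^{-1}\sin((T-t)|\xi|)$ and integrate in $t$. It follows that the Fourier transform of $Z_2(k^N,k^0)_\odd$ has modulus $\gtrsim N^{-2}$ on the set
$$\big\{|\xi_1-N|\le c_0,\ \big||\xi|-N^2\big|\le c_0,\ \xi_2>0\big\},$$
for a small constant $c_0$. This set has measure $\sim c_0^2$. The function $Z_2(k^N,k^0)$ has zero trace and $m_1<\frac52$, so its odd extension has comparable norm. This proves \eqref{lower}.

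Choose $s'$ with $\max(s,s_1)<s'<2m-\frac94$, and let $A=N^{-s'-\frac14}$. Then $Ak^N\to0$ in $\cH_S^s$, and $\|Ak^N\|_{\cH_S^{s_i}}\les AN^{2m_i-2}\to0$. Fix a small $\eta>0$, and put
$$d=Z(\eta k^0+Ak^N)-Z(\eta k^0).$$
By Lipschitz continuity, $\|d\|_{H^{m_0}(U)}\les AN^{2m_0-2}$. By Taylor's formula,
$$\|d-2\eta AZ_2(k^N,k^0)\|_{H^{m_1}(U)}\les(\eta^2+o(1))AN^{2m_1-2}.$$
So \eqref{lower} gives $\|d\|_{H^{m_1}(U)}\gtrsim\eta AN^{2m_1-2}$ for large $N$. The interpolation inequality for $H^{m_1}(U)$ between $H^{m_0}(U)$ and $H^m(U)$ now yields
$$\|d\|_{H^m(U)}\gtrsim_\eta AN^{2m-2}=N^{2m-\frac94-s'}\to\infty.$$
Hence either $Z(\eta k^0)\notin H^m(U)$, or $\|Z(\eta k^0+Ak^N)\|_{H^m(U)}\to\infty$ as $N\to\infty$. Since $\eta$ is arbitrarily small, the theorem follows.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:int}
For $\beta>\frac12$,
$$\int\sigma^{-2\beta}d\xi_2\les\sigma_0^{-\frac12},\qquad\int\rho^{-2\beta}d\xi_2\les(\mu_0/\rho_0)^{\frac12}.$$
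For $\frac14<\beta<\frac12$ the first integral is $\les\sigma_0^{\frac12-2\beta}$.
\end{lemma}

\begin{proof}
The integral $\int_0^\infty\la R-A\ra^{-2\beta}R^{-\frac12}dR$ is $\les\la A\ra^{-\frac12}$ if $\beta>\frac12$, and $\les\la A\ra^{\frac12-2\beta}$ if $\frac14<\beta<\frac12$. In the first integral substitute $R=\xi_2^2$. In the second substitute $R=|\xi|-|\xi_1|$, for which $|d\xi_2|\les(1+|\xi_1|^{\frac12}R^{-\frac12})\,dR$.
\end{proof}

\begin{lemma}\label{lem:bdrybil}
Let $k_1,k_2$ be functions of $(x,t)$. Suppose that $\widehat{k_1}$ is supported where $|\tau|\sim N^2$, and that $\widehat{k_2}$ is supported where $\lambda_0\les M\ll N$. Then
$$\|k_1\overline{k_2}\|_2\les N^{-\frac14}M^{\frac34}\|\sigma_0^{\frac14}k_1\|_2\|\sigma_0^{\frac14}k_2\|_2.$$
\end{lemma}

\begin{proof}
Let $(\xi_1,\tau)$ be the output frequency, so that $|\tau|\sim N^2$. Write the frequency of $k_2$ as $(\eta,\theta-\eta^2)$. By Cauchy--Schwarz it suffices to show that
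$$\int_{|\theta|\les M^2}\int_{|\eta|\les M}\la\tau+\xi_1^2+\theta+2\xi_1\eta\ra^{-\frac12}\la\theta\ra^{-\frac12}\,d\eta\,d\theta\les N^{-\frac12}M^{\frac32}.$$
If $|\xi_1|\gtrsim N$, the integral of the first factor in $\eta$ is $\les(M/N)^{\frac12}$. If $|\xi_1|\ll N$, the first bracket is $\sim N^2$, and this integral is $\les M/N$. The integral in $\theta$ contributes $M$.
\end{proof}

\end{document}
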